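# Exact entropy laws for the Demkov interaction in a quadrupole billiard, compared with the Landau–Zener interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the quadrupole billiard has found that the Shannon entropy of the Husimi distribution peaks at a Landau–Zener crossing, falls during a Demkov interaction, and is lower for the scar than for its partner on the stable orbit. We solve the period-4 Demkov interaction of this billiard at high frequency. The result concerns exact eigenfunctions and holds throughout the interaction, except on an exponentially small set of deformations. Both entropies fall by $1-\ln2$. At the next order the scar has the *larger* entropy, so the proposed scar indicator fails. We also obtain the Fisher information in closed form and give sharp overlap bounds for the Landau–Zener entropy peak.

## I. Introduction

When a billiard is deformed, two eigenvalues of the same symmetry may approach each other and separate without meeting. In a Landau–Zener crossing, the two modes trade shapes within a short parameter interval. In a Demkov interaction, they mix gradually and end up on a stable and an unstable periodic orbit. The second process has been linked to scar formation and Fermi resonance [2,3].

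Park et al. [1] compared the two processes numerically in the quadrupole billiard, using one pair of modes for each. They made three observations:

1. The phase-space entropy rises at the Landau–Zener crossing and falls during the Demkov interaction.
2. The mode on the unstable orbit has the smaller entropy, which they proposed as an indicator of scar formation.
3. The Fisher information is $10^3$ to $10^4$ times larger at the Landau–Zener crossing.

Related entropy signatures have been computed in configuration space [4], in a spin model [5], and for other information measures [6]. Resonant pairs are usually described by an approximate pendulum Hamiltonian [7,8].

Such a Hamiltonian gives only quasimodes, and a quasimode need not be close to any eigenfunction [9]. Varying a parameter can overcome this. It has given non-uniformly distributed eigenfunctions in stadia [10], exact modes for almost every metric [11], positive mass on KAM tori [12], and bouncing-ball concentration [13]. These results do not give the shape of individual resonant eigenfunctions in the quadrupole family, which is what the entropy depends on.

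In this study we determine these eigenfunctions at high frequency. This proves the Demkov part of the first observation, with its exact size, and reverses the second. The proof adapts the Green-function and Cartan-estimate method of localization theory [14] to angular momentum. Complex deformation parameters are also used, in a different way, in [13].

Section II gives the setting and the main theorem, and Sec. III constructs the eigenfunctions. Sections IV and V treat the entropy and the Fisher information of the two interactions. Section VI concludes.

## II. Demkov pairs in the quadrupole billiard

### A. Eigenfunctions and Husimi distributions

The boundary is $r=\rho(\theta)=1+\epsilon\cos2\theta$. We consider Dirichlet solutions of $(\nabla^2+z^2)\psi=0$ that are even about both axes. The refractive index of [1] is absorbed in $z$.

Let $s$ be arc length, rescaled to total length $2\pi$, and let $k$ be the reference wave number fixed below. The Husimi amplitude is

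$$a(s,p)=(1-p^2)^{-1/4}\int_{\mathbb R}\partial_n\psi(s')\,e^{-(s'-s)^2/2\sigma^2-ikps'}ds',\qquad |p|<1 .$$

Here $\partial_n\psi$ is extended periodically, and $\sigma=\sigma_0k^{-1/2}$ with any fixed $\sigma_0>0$. We normalize $H=|a|^2$ to unit mass and define

$$S=-\iint H\ln H\,ds\,dp,\qquad I=\iint\frac{(\partial_\epsilon H)^2}{H}\,ds\,dp .$$

### B. Resonant pairs and the main result

The period-4 resonance lies at $p=1/\sqrt2$. Its stable orbit is the diamond, with vertices at $\theta\in\frac\pi2\mathbb Z$. Its unstable orbit is the rectangle, with vertices near $\frac\pi4+\frac\pi2\mathbb Z$. The resonance couples the circle modes $(m_0,l)$ and $(m_0+4,l-1)$, and the pair in [1] has $m_0=22$, $l=2$.

Let $k$ be the $l$th positive zero of $J_{m_0}$, with $m_0$ even. Call the pair *admissible* if its detuning satisfies

$$\Delta:=m_0+2-k/\sqrt2\in[k^{-1/4},k^{-1/5}] .$$

There are infinitely many admissible pairs. Indeed, near the resonance Debye's expansion [15] gives $k/\sqrt2=\frac\pi4(m_0+4l-1)+O(1/k)$. For $m_0=4i$ and $r=i+l$, this reads $\Delta=4i+2+\frac\pi4-\pi r+O(1/r)$. If $D$ is a continued-fraction denominator of $\pi/4$, the numbers $\pi r$ with $D\le r<2D$ are $O(1/D)$-dense modulo 4. We can therefore achieve $\Delta=D^{-2/9}+O(1/D)$ with $k\asymp D$.

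Put

$$t=k\epsilon,\qquad T=k^{-1/20},\qquad q=\frac{3t^2}{32},\qquad \tan2\varphi=\frac q\Delta,\quad 0\le\varphi<\frac\pi4 .$$

The range $0\le t\le T$ covers the whole interaction, from $q\ll\Delta$ to $q\gg\Delta$.

**Theorem 1.** *For every admissible pair with $k$ sufficiently large, there is a set $\mathcal E\subset[0,T]$ of measure at most $\exp(-k^{1/200})$ with the following property. For $t\in[0,T]\setminus\mathcal E$, the billiard has two eigenfunctions $\psi_{\rm st}$ and $\psi_{\rm un}$, each simple in the symmetry class, that satisfy (a)–(c). Upper signs refer to $\psi_{\rm st}$.*

*(a) Their wave numbers are*

$$z=k+\frac1k\Big[-4\Delta-\tfrac54t^2\pm4\sqrt{\Delta^2+q^2}+O(q^2+k^{-1})\Big].\tag{1}$$

*Up to $o(1)$ in $L^1$, their Husimi distributions are the normalized multiples of $(1\pm\sin2\varphi\cos4s)\,e^{-\sigma^2(k|p|-m_0)^2}$.*

*(b) With $S_0=\ln\big(4\pi\sqrt{\pi e}/k\sigma\big)$, their entropies are*

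$$S=S_0-\ln\cos^2\varphi-2\sin^2\varphi\mp\frac q8\sin2\varphi+O(q^2\ln k+k^{-2/5}).\tag{2}$$

*(c) Uniformly for $x=q/\Delta$ in compact subsets of $(0,\infty)$, both have*

$$I=\frac{3k^2}{8\Delta}\,\frac{x}{(1+x^2)^2\,(1+\sqrt{1+x^2})}\,(1+o(1)).\tag{3}$$

By (a), $\psi_{\rm st}$ forms spots on the diamond and $\psi_{\rm un}$ forms the scar on the rectangle. By (b), the entropy falls from $S_0$ to $S_0-(1-\ln2)$ at leading order. Moreover, whenever $q\ge\Delta$,

$$S_{\rm un}-S_{\rm st}=\frac{q^2}{4\sqrt{q^2+\Delta^2}}\,(1+o(1))>0.\tag{4}$$

## III. Exact eigenfunctions under the Demkov interaction

Throughout, $C$ and $c$ are positive constants independent of $k$, and

$$h=\frac1{\sqrt2\,k},\qquad L=k^{0.49},\qquad \Lambda=k^{0.488},\qquad \delta=k^{-0.04}.$$

Thus $hL^2\to0$, $\Lambda\ll L$ and $T\ll\delta$.

For an eigenfunction $\psi$, let $u(\theta)=\sum u_me^{im\theta}$ be $\partial_n\psi$ times the derivative of arc length with respect to $\theta$. Only even $m$ occur, and $u_{-m}=u_m$. Green's identity gives the exact null-field equations

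$$\int_0^{2\pi}J_m(z\rho(\theta))\,e^{-im\theta}u(\theta)\,d\theta=0 .\tag{5}$$

We first solve the equations with $m$ near $m_0$. We then show that, for most $t$, the remaining equations force $u_m$ to be negligible elsewhere.

### A. Angular momenta near the resonance

Write $m=m_0+j$ with $j$ even, and set

$$n_j=j-2+\Delta,\qquad z=k+\frac{n_0^2-E}{k},\qquad \gamma(\theta)=\frac{t\cos2\theta}{\sqrt2},\qquad \langle j\rangle=1+\min(|j|,L).$$

We allow complex $E$ and $t$ with $|E-4|\le1$ and $|t|\le20T$.

Debye's expansion has amplitude $(2/\pi)^{1/2}(y^2-m^2)^{-1/4}$ and phase

$$\Phi(m,y)=\sqrt{y^2-m^2}-m\arccos(m/y)-\pi/4 ,$$

where $y$ is the argument of $J_m$. At $(m,y)=(k/\sqrt2,k)$, the quadratic Taylor polynomial of $\Phi$ in the increments $(n,\xi)$ is

$$\text{const}-\frac{\pi n}4+\frac{\xi}{\sqrt2}+h\Big(n-\frac{\xi}{\sqrt2}\Big)^2 .$$

The $O(1/k)$ Debye correction to the phase is constant up to $O(\langle j\rangle/k^2)$, and the condition $J_{m_0}(k)=0$ fixes the total constant.

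Let $\mu_j$ be the amplitude at $y=k$, with a suitable common sign. For $|j|\le L$ and $|\operatorname{Im}\theta|\le4$, we obtain

$$b_j(\theta):=\frac{J_{m_0+j}(z\rho)}{\mu_j}=(1-2h\gamma)\sin\Big(\gamma-\frac{\pi j}4\Big)+hX_j\cos\Big(\gamma-\frac{\pi j}4\Big)+O(h^2\langle j\rangle^4),\tag{6}$$

where $X_j=(n_j-\gamma)^2-E$. For $|j|>L$, define $b_j$ by the right side of (6), with $X_j=L^2-E$ and no remainder. Let

$$\mathcal N_{jj'}=\frac1{2\pi}\int_0^{2\pi} b_j(\theta)\,e^{-i(j-j')\theta}d\theta .$$

The rows $|j|\le L$ of $\mathcal N$ are exactly the equations (5). We identify a vector $U$ with the function $\sum U_je^{ij\theta}$, and write $\zeta=e^{4i\theta}$.

**Lemma 2.** *The matrix $\mathcal N$ is singular exactly at the zeros of a function holomorphic in $(E,t)$. For each $t$ there are two zeros, counted with multiplicity. Call the corresponding wave numbers $K_{\rm st}(t)$ and $K_{\rm un}(t)$.*

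*(i) For real $t$, they are real and obey (1). The normalized left and right null vectors are $O(e^{-|j|})$. In every $C^n$ norm, up to $O(q^2+k^{-2/5})$, the right null vectors are*

$$\begin{aligned}U_{\rm st}&=\cos\varphi+\zeta\sin\varphi+\tfrac q8(\zeta^{-1}\cos\varphi+\zeta^2\sin\varphi),\\ U_{\rm un}&=-\sin\varphi+\zeta\cos\varphi+\tfrac q8(-\zeta^{-1}\sin\varphi+\zeta^2\cos\varphi).\end{aligned}\tag{7}$$

*At either root, $\|\mathcal Nw\|\ge k^{-2}\operatorname{dist}(w,\mathbb CU)$ for all $w\in\ell^2$.*

*(ii) For $|t|^2\le\Delta/2$, each root satisfies $K(t)=\kappa+K_2t^2+O(|t|^4)$. Here $\kappa$ and $K_2$ are real, and $K_2=-\frac5{4k}+O(k^{-7/4})$.*

*Proof.* Say that a matrix is $O(f_j)$ if its entries are at most $Cf_je^{-3|j-j'|}$. The remainder in (6) gives a matrix of this kind, because it is analytic in a strip.

Let $R=\operatorname{diag}(e^{-i\pi j/4})$ and $P=R^2$. Then $P=1$ on $4\mathbb Z$ and $P=-1$ on $2+4\mathbb Z$, and $e^{i\gamma}P=Pe^{-i\gamma}$. Let $X$ be the matrix built from $X_j$ as $\mathcal N$ is built from $b_j$, and put $X_\pm=e^{\mp i\gamma}Xe^{\pm i\gamma}$. Writing the sine and cosine in (6) as exponentials gives

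$$e^{i\gamma}R\,\mathcal N=\frac{P-1}{2i}(1-2h\gamma)+\frac h2(PX_++X_-)+O(h^2\langle j\rangle^4).\tag{8}$$

We have $X_\pm=\operatorname{diag}(\nu_j-E)+O(|t|\langle j\rangle)$, where $\nu_j=n_j^2$ for $|j|\le L$ and $\nu_j=L^2$ otherwise.

Divide the rows $j\in4\mathbb Z$ of (8) by $h\langle j\rangle^2$, and call the resulting matrix $Z$. Up to $O(|t|+hL^2)$, it is diagonal, with entries $(\nu_j-E)/\langle j\rangle^2$ on $4\mathbb Z$ and $i$ elsewhere. These entries are bounded away from zero except at $j=0,4$.

A Neumann series therefore inverts $Z$ off these two sites, also in the $\ell^2$ spaces with weights $e^{\lambda|j|}$, $|\lambda|\le1$. This leaves a holomorphic $2\times2$ Schur complement $\mathcal F(E,t)$, in which we restore the two row factors $\langle j\rangle^2$. It also proves the exponential decay of the null vectors.

To compute $\mathcal F$, use $e^{\mp i\gamma}ne^{\pm i\gamma}=n\pm\gamma'$. Away from the cutoff,

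$$\tfrac12(X_++X_-)=n^2-2n\gamma+\gamma^2+\gamma'^2-E .$$

The term $n\gamma$ has no entries within $4\mathbb Z$. On $4\mathbb Z$ the expression is therefore $A-E$, where

$$A=n^2+\tfrac54t^2-8q\cos4\theta .\tag{9}$$

Prescribe $V_0$ and $V_4$, and solve $(A-E)V=0$ at the other sites of $4\mathbb Z$. The solution is $O(e^{-|j|})$. By (8), $ZV=\langle j\rangle^{-2}(A-E)V+O(h)$ in the norm with weight $e^{|j|/2}$. The corresponding solution for $Z$ thus differs from $V$ by $O(h)$. With $E=4+\Delta^2+\frac54t^2+\varpi$, this gives

$$\mathcal F=\begin{pmatrix}-4\Delta-\varpi-\Sigma_0&-4q\\-4q&4\Delta-\varpi-\Sigma_4\end{pmatrix}+O(h).\tag{10}$$

The terms $\Sigma_0$ and $\Sigma_4$ come from eliminating $j\le-4$ and $j\ge8$. They are analytic, of size $O(q^2)$, and exchanged by $\Delta\to-\Delta$. Hence $\Sigma_0-\Sigma_4=O(q^2\Delta)$.

By Rouché's theorem, $\det\mathcal F$ has two zeros in $|E-4|<1$. For real $t$, (10) places them at $\varpi=\mp4\sqrt{\Delta^2+q^2}+O(q^2+h)$. They are real, because $\mathcal N$ is real for real arguments and the two zeros have different real parts.

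At each zero, the nonzero singular value of $\mathcal F$ is at least $c\Delta$. This gives the lower bound in (i). The null vectors are $(\cos\varphi,\sin\varphi)$ and $(-\sin\varphi,\cos\varphi)$, up to $O(q^2+h/\Delta)$. Also,

$$V_{-4}=\tfrac q8V_0+O(q^2+q\Delta),\qquad V_8=\tfrac q8V_4+O(q^2+q\Delta),$$

and the further entries are $O(q^2)$. Since $q\Delta\le q^2+k^{-2/5}$, we obtain (7).

For $|t|^2\le\Delta$, the two zeros remain separated. Each is even in $t$, because $\mathcal N(-t)=P\mathcal N(t)P$. By (10),

$$E(t)=E(0)+\tfrac54t^2+O(|t|^4/\Delta+h).$$

Cauchy's estimates in $t^2$, with $h/\Delta=O(k^{-3/4})$, prove (ii). ∎

### B. Distant angular momenta

Fix a large constant $C_1$. For even $m$ with $0\le m\le2C_1k$, put

$$N_m=\big(J_m(k)^2+J_m'(k)^2\big)^{1/2},\qquad d_m=J_m(k)/N_m .$$

Divide (5) by $2\pi N_m$ and use $u_{-m}=u_m$ to write it as $\sum_{m'\ge0}M_{mm'}u_{m'}=0$.

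Bessel's equation has bounded coefficients in this range, so $|J_m(y)|\le CN_m$ for complex $|y-k|\le1$. Taylor expansion gives

$$|M_{mm'}-d_m\mathbf 1_{m=m'}|\le(CT)^{\max(1,|m-m'|/2)}.\tag{11}$$

Call a site $m$ *resonant* if $|d_m|\le\delta$.

**Lemma 3.** *An interval of length $L$ contains at most $n_*=Ck^{0.48}\ln k$ resonant sites.*

*Proof.* For $m\ge k$ we have $0<J_m'(k)\le(m/k)J_m(k)$, so these sites are not resonant. At most $k^{0.45}$ sites lie between $k-k^{0.45}$ and $k$.

For the others, Debye's expansion has error $O(k^2(k^2-m^2)^{-3/2})=O(k^{-0.175})$ relative to its amplitude, and $J_m'(k)$ is bounded by a constant times that amplitude. Resonance therefore forces $\Phi(m,k)/\pi$ to lie within $C\delta$ of $\mathbb Z+\frac12$.

The derivative $\partial_m^2\Phi=(k^2-m^2)^{-1/2}$ lies between $k^{-1}$ and $k^{-0.725}$. Split the interval into $O(\ln k)$ pieces on each of which $\partial_m^2\Phi\asymp\lambda$. On such a piece, van der Corput's second-derivative test [16] gives

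$$\Big|\sum_me^{2ir\Phi}\Big|\le C\big(L(r\lambda)^{1/2}+(r\lambda)^{-1/2}\big),\qquad r\ge1 .$$

Majorize the resonance condition by a Fejér kernel of degree $\asymp1/\delta$. The number of resonant sites in the piece is then at most

$$C\big(\delta L+L(\lambda/\delta)^{1/2}+(\delta/\lambda)^{1/2}\big)\le Ck^{0.48}.\qquad∎$$

For each even $m\in[0,C_1k]$ with $|m-m_0|\ge L/2$, choose an interval $B$ of sites around $m$. Its endpoints are to be nonresonant and at distance between $L/8$ and $L/4$ from $m$, which Lemma 3 allows. If $m\le L/4$, let $B$ start at $0$ instead. Every site of $B$ is at least $L/4$ from $m_0$. Write $M_B$ for the restriction of $M$ to $B$.

We next invert $M_B$ at a single complex deformation. The reason this works is that distant levels have a different second-order shift from the Demkov pair. That shift is classical; see [17].

**Lemma 4.** *Let $t_*^2=ik^{-30}$. For either root $K$, we have $\|M_B(K(t_*),t_*)^{-1}\|\le k^C$.*

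*Proof.* Take $\kappa$ from Lemma 2(ii) and evaluate all Bessel functions at $\kappa$. Call $m\in B$ *deep* if $|J_m|\le k^{-6}N_m$. A deep site is resonant, so $m<k$ and $|J_m'|\asymp N_m$. It is not an endpoint of $B$, unless $m=0$.

At a deep site, the Bessel recurrences give, up to $O(k^{-6}N_m)$,

$$J_{m\pm2}=\mp\frac{2(m\pm1)}\kappa J_m',\qquad J_{m+4}=-\frac{4(m+2)}{\kappa^3}\big[2(m+1)(m+3)-\kappa^2\big]J_m' .$$

The bracket has modulus at least $ckL$, because $|m-m_0|\ge L/4$. Distinct deep sites in $B$ are therefore at least 6 apart. The same recurrences give

$$\frac{J_{m+2}'}{J_{m+2}}+\frac{J_{m-2}'}{J_{m-2}}=-\frac\kappa{m^2-1}-\frac4\kappa+O(k^{-4}),\qquad \frac{J_m''}{J_m'}=-\frac1\kappa+O(k^{-6}).$$

At $t=t_*$, the restriction of $M_B$ to the other sites has an inverse of norm at most $2k^6$. Eliminate those sites. Terms of order at most two in $t$ connect only sites at distance at most 4. The Schur complement on the deep sites is thus diagonal up to $O(k^{12}|t_*|^3)=O(k^{-3}|t_*|^2)$.

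For $m\ne2$, its diagonal entry is $J_m'/N_m$ times $J_m/J_m'+\beta_mt_*^2$, where

$$\begin{aligned}\beta_m&=K_2+\frac{\kappa^2}{4k^2}\Big[\frac{J_m''}{J_m'}-\frac{J_{m+2}'}{J_{m+2}}-\frac{J_{m-2}'}{J_{m-2}}\Big]\\&=\frac1{4k}\Big[(1+O(k^{-2}))\frac{k^2}{m^2-1}-2+O(k^{-3/4})\Big].\end{aligned}$$

For $m=2$, the coupling through $m=0$ is doubled, and $\beta_2=5k/24+O(1/k)$.

In all cases $\beta_m$ is real and $|\beta_m|\ge cL/k^2\gg k^{-3}$. Since $J_m/J_m'$ is real and $t_*^2$ is imaginary, the diagonal dominates the error. The inverse is therefore polynomially bounded. ∎

**Lemma 5.** *There is a set $\mathcal E$ of measure at most $\exp(-k^{1/200})$ such that, for $t\in[0,T]\setminus\mathcal E$, both roots and all the blocks $B$ satisfy*

$$|(M_B^{-1})_{mm'}|\le e^{\Lambda-|m-m'|}.\tag{12}$$

*The bound holds at all parameter values within $e^{-2\Lambda}$ of $(K(t),t)$.*

*Proof.* Eliminate the nonresonant sites of $B$, which is possible by (11) because $T\ll\delta$. The remaining Schur complement $Q_B(z,t)$ has dimension at most $n_*$ and norm at most $C\delta<1$. Put

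$$f_B(t)=\det Q_B(K_{\rm st}(t),t)\,\det Q_B(K_{\rm un}(t),t).$$

This is a symmetric function of the two roots, so it is holomorphic on $|t|\le20T$. It satisfies $|f_B|\le1$ there. Since $Q_B^{-1}$ is a submatrix of $M_B^{-1}$, Lemma 4 gives $|f_B(t_*)|\ge k^{-Cn_*}$.

We use Cartan's estimate [18] in the following form. If $f$ is holomorphic with $|f|\le1$ on $|t|\le20T$, and $|t_*|\le T$, then for every $y\ge1$ we have $|f|\ge|f(t_*)|^{Cy}$ on $[0,T]$ outside a set of measure $CTe^{-y}$.

Take $y=2k^{1/200}$, and let $\mathcal E$ be the union of the exceptional sets of the $O(k)$ blocks. Since $n_*y\ln k\ll\Lambda$, both determinants have modulus at least $e^{-\Lambda/2}$ off $\mathcal E$.

Now conjugate $M_B$ by $\operatorname{diag}(e^{\pm m})$, as in the Combes–Thomas argument. This leaves $\det Q_B$ unchanged. By (11), it also preserves the bound $\|Q_B\|<1$ and the bound $C/\delta$ on the nonresonant inverse.

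For a matrix of norm below 1, $\|Q^{-1}\|\le|\det Q|^{-1}$. Both conjugated inverses of $M_B$ therefore have norm at most $Ce^{\Lambda/2}$. A Neumann series preserves this under parameter changes of size $e^{-2\Lambda}$, and (12) follows. ∎

### C. From quasimodes to eigenfunctions

**Proposition 6.** *Let $t'$ be real and within $e^{-3\Lambda}$ of a point of $[0,T]\setminus\mathcal E$. Let $K$ and $U$ be either root at $t'$ and its right null vector. The symmetry class contains exactly one eigenfunction, up to scale, with $|z-K|\le e^{-3\Lambda}$. It satisfies $|z-K|\le e^{-cL}$ and, after scaling,*

$$u(\theta)=e^{im_0\theta}U(\theta)+e^{-im_0\theta}U(-\theta)+O(e^{-cL})\tag{13}$$

*uniformly in $\theta$.*

*Proof. Existence.* Let $(c_j)$ be the normalized left null vector. Then $\sum_jc_jb_j(\theta)e^{-ij\theta}$ vanishes identically. The function

$$v=\sum_{|j|\le L}c_j\mu_j^{-1}J_{m_0+j}(Kr)\cos(m_0+j)\theta$$

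solves the Helmholtz equation exactly, and its boundary values are $O(k^2e^{-L})$ in $C^2$. Its $L^2$ norm on $r<0.9$ is at least $c$, by angular orthogonality and Debye's expansion.

Subtract a symmetric extension of the boundary values. The result is a Dirichlet quasimode with error at most $e^{-L/2}$, so an eigenvalue lies that close to $K^2$.

*Localization.* Let $\psi$ be any eigenfunction in the class with $|z-K|\le e^{-3\Lambda}$, scaled so that $\max|u_m|=1$. Rellich's identity gives $\|u\|_2\asymp k\|\psi\|_2$.

The function $e^{zy}\psi$, with $y\in(-1,1)$ an extra variable, is harmonic in a cylinder and vanishes on its analytic side. Analytic boundary regularity [19] gives $|u_m|\le Ce^{z-c|m|}\|\psi\|_2$, uniformly in small $\epsilon$. For $C_1$ large, the coefficients with $m>C_1k$ are thus exponentially small in $m$.

For $0\le m\le C_1k$ with $|m-m_0|\ge L/2$, solve the equations in the block around $m$ for $u|_B$. By (11) and (12),

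$$|u_m|\le CLe^{\Lambda-L/8}\le e^{-L/10}.$$

Put $w_j=u_{m_0+j}$ for $|j|<L/2$, and $w_j=0$ otherwise. Equation (5) and the decay of the entries of $\mathcal N$ give $\|\mathcal N(z)w\|\le e^{-cL}$. The matrix $\mathcal N$ is uniformly Lipschitz in $z$. By Lemma 2(i), $w$ lies within $k^C(|z-K|+e^{-cL})$ of a multiple of $U$. This proves (13) for the eigenfunction found above.

*Uniqueness.* Two orthonormal eigenfunctions in the window would have boundary functions proportional up to $O(e^{-2\Lambda})$. Green's formula represents each eigenfunction as the single-layer potential of its normal derivative. The two would then be proportional up to $O(e^{-\Lambda})$, contradicting orthogonality. ∎

This defines $\psi_{\rm st}$ and $\psi_{\rm un}$ and proves (1).

## IV. Shannon entropy in phase space

### A. Landau–Zener interaction

We use the standard two-level description, which is not specific to the quadrupole. Let $a_1,a_2$ be normalized Husimi amplitudes with $\operatorname{Re}\langle a_1,a_2\rangle=0$, and put

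$$a_+=a_1\cos\vartheta+a_2\sin\vartheta,\qquad a_-=-a_1\sin\vartheta+a_2\cos\vartheta,\qquad \cot2\vartheta=\frac{\epsilon_c-\epsilon}{\Gamma}.\tag{14}$$

Define the overlap $O_{12}=\iint|a_1a_2|$. Let $h_2$ be the binary entropy, and set $g(o)=h_2\big(\frac{1+\sqrt{1-o^2}}2\big)$. This function is convex on $[0,1]$, with $g(0)=0$ and $g(1)=\ln2$ [20].

**Proposition 7.** *At $\epsilon=\epsilon_c$, the mean entropy gain $G=\frac12(S_++S_--S_1-S_2)$ satisfies*

$$(1-2O_{12})\ln2\le G\le\ln2-g(O_{12}).$$

*Both bounds are sharp among pairs of amplitudes with a given overlap.*

*Proof.* Put $\bar H=\frac12(H_1+H_2)=\frac12(H_++H_-)$ and $o=|a_1a_2|/\bar H$. Then $\iint\bar Ho=O_{12}$ and

$$G=\iint\bar H\Big[h_2\Big(\frac{H_+}{2\bar H}\Big)-g(o)\Big],\qquad \Big|\frac{H_+}{\bar H}-1\Big|\le o .$$

Concavity of $h_2$ places the first term in the bracket between $(1-o)\ln2$ and $\ln2$. Convexity gives $g(o)\le o\ln2$ and $\iint\bar Hg(o)\ge g(O_{12})$. These inequalities prove both bounds.

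The lower bound is attained if at each point either $a_1a_2=0$ or $a_1=\pm a_2$. The upper bound is attained if $o$ is constant and the relative phase is $\pm\pi/2$. ∎

The mean entropy must therefore rise if $O_{12}<1/2$, and it cannot rise if $O_{12}=1$. The width $\Gamma$ plays no part. The two circle modes of a Demkov pair differ by 4 in angular momentum, while the Husimi resolution is of order $\sqrt k$. Their overlap tends to 1.

### B. Demkov interaction

We now prove the rest of Theorem 1(a), and Theorem 1(b). Normalize $U$ so that $\overline{|U|^2}=1$, where the bar is the angular average.

By (13), $\partial_n\psi$ is proportional to $e^{im_0s}Y(s)+e^{-im_0s}Y(-s)$, up to an exponentially small error. Here

$$Y(s)=U(\theta(s))\,e^{im_0(\theta(s)-s)}\,\theta'(s).$$

Since $\theta(s)-s=O(\epsilon)$ in every $C^n$ norm, $Y$ is bounded in these norms and $|Y(s)|=|U(s)|+O(\epsilon)$.

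For $p>0$, put $\eta=\sigma(kp-m_0)$. Apart from a constant and a phase, the Husimi integral of the first term is

$$\frac1{\sqrt{2\pi}}\int Y(s+\sigma y)\,e^{-i\eta y-y^2/2}dy=Y(s)e^{-\eta^2/2}+O\big(\sigma(1+|\eta|)^{-N}\big)\tag{15}$$

for every $N$. The second term contributes $O(k^{-N})$ on $p>0$, and it gives the mirror image on $p<0$.

The weight $(1-p^2)^{-1/2}$ equals a constant times $1+O(\sigma|\eta|)$ near $\eta=0$. Its singularity contributes $O(k^{-N})$, because $|\eta|\ge c\sqrt k$ there.

In the variables $(s,\eta)$, each half of $H$ is therefore $|U(s)|^2e^{-\eta^2}/(4\pi^{3/2})$, up to a rapidly decaying error of order $k^{-1/2}$. Together with (7), this proves (a). The function $y\ln y$ is Lipschitz up to a logarithm, so

$$S=S_0-\overline{|U|^2\ln|U|^2}+O(k^{-1/2}\ln k).\tag{16}$$

Let $U^0=\cos\varphi+\zeta\sin\varphi$. Since $\tan\varphi<1$,

$$\begin{aligned}|U^0|^2&=1+\sin2\varphi\cos4\theta,\\ \ln|U^0|^2&=\ln\cos^2\varphi+2\tan\varphi\cos4\theta-\tan^2\varphi\cos8\theta+\cdots .\end{aligned}$$

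Hence $\overline{|U^0|^2\ln|U^0|^2}=\ln\cos^2\varphi+2\sin^2\varphi$.

For $U_{\rm st}$, the term of order $q$ in (7) changes $|U|^2$ by $\frac q4(\cos4\theta+\sin2\varphi\cos8\theta)$. This change has mean zero, and its average against $\ln|U^0|^2$ is

$$\frac q4\Big(\tan\varphi-\frac12\sin2\varphi\tan^2\varphi\Big)=\frac q8\sin2\varphi .$$

The gradient of $|U|^2\ln|U|^2$, as a function of $U\in\mathbb C$, is Lipschitz up to a logarithm even at $U=0$. The remaining error is thus $O(q^2\ln k+k^{-2/5})$.

Finally, the substitution $\zeta\to-1/\zeta$ turns $U_{\rm un}/\zeta$ into $U_{\rm st}$ with the explicit factor $q/8$ reversed in sign. This proves (2), and hence (4). ∎

For $q\gg\Delta$, the explicit terms of (2) are approximately

$$S_0-(1-\ln2)+\frac{\Delta^2}{2q^2}\mp\frac q8 .$$

The stable branch keeps falling. The scar branch reaches a minimum near $q=2\Delta^{2/3}$, which lies inside the range of the theorem, and then rises.

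Within the pendulum operator (9), the reversal is not confined to small $q$.

**Proposition 8.** *Let $\Delta=0$ and $q>0$. Suppose the second eigenvalue of $A$ is at least the maximum of its potential, so that the second mode peaks on the unstable orbit. Then its density has strictly larger entropy than the density of the first mode.*

*Proof.* Drop the constant in $A$ and work on $[0,\pi/4]$. After removing a common phase and reflecting the second mode, the two modes are normalized positive solutions of

$$-f''-8q\cos4\theta\,f=E_1f,\qquad -F''+8q\cos4\theta\,F=E_2F .$$

Both satisfy a Neumann condition at $0$ and a Dirichlet condition at $\pi/4$. Since $E_2\ge8q$, the function $F$ is decreasing.

The Wronskian $f'F-fF'$ vanishes at both ends. Its derivative is $(E_2-E_1-16q\cos4\theta)fF$, and the first factor is increasing. The Wronskian is therefore negative, so $f^2-F^2$ changes sign once, from positive to negative. By Gibbs' inequality and the monotonicity of $F$,

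$$\int f^2\ln f^2>\int f^2\ln F^2\ge\int F^2\ln F^2 .\qquad∎$$

## V. Fisher information in phase space

### A. Landau–Zener interaction

At the center of (14), we have $d\vartheta/d\epsilon=1/(2\Gamma)$ and $\partial_\vartheta H_+=H_2-H_1$. The Cauchy–Schwarz inequality gives

$$\iint\frac{(H_2-H_1)^2}{H_+}\ge\Big(\iint|H_2-H_1|\Big)^2\ge4(1-O_{12})^2 .$$

Also, $|\partial_\vartheta H_+|\le2|a_+a_-|$. Thus

$$\frac{(1-O_{12})^2}{\Gamma^2}\le I(\epsilon_c)\le\frac1{\Gamma^2}.\tag{17}$$

Section III bounds the width of any crossing between a Demkov branch and another level. Off $\mathcal E$, the spectral gap in Proposition 6 makes the normalized quasimode $v$ exponentially close to a single eigenfunction. The weight of any eigenfunction on $v$ can therefore lie in $[\frac14,\frac34]$ only for $t\in\mathcal E$. This statement needs no two-level assumption.

If such an exchange takes place within $[0,T]$ and has the form (14), the weight lies in $[\frac14,\frac34]$ for $|\epsilon-\epsilon_c|\le\Gamma/\sqrt3$. Hence $\Gamma\le k^{-1}\exp(-k^{1/200})$, and

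$$I(\epsilon_c)\ge(1-O_{12})^2k^2\exp(2k^{1/200}).\tag{18}$$

### B. Demkov interaction

It remains to prove Theorem 1(c). We first justify differentiating (13). Normalize $u$ and $U$ by their coefficient at $j=0$ for the stable branch, and at $j=4$ for the unstable one.

On the parameter interval of Proposition 6, the spectral gap is at least $ce^{-3\Lambda}$. Analytic perturbation theory and elliptic regularity then bound the second $t$-derivatives of $u$ and $U$ by $e^{C\Lambda}$.

Let $\mathcal R$ be the remainder in (13). Taylor's formula gives $\|\mathcal R'\|\le C(\sup\|\mathcal R\|/\tau+\tau\sup\|\mathcal R''\|)$ for any step $\tau$ inside the interval. Taking $\tau=e^{-cL/2}$ and using $\Lambda\ll L$, we find that $\mathcal R'$ is exponentially small too.

Let $x=q/\Delta$ range over a compact subset of $(0,\infty)$. Dividing (10) by $\Delta$ shows that $U$ converges to the leading part of (7), uniformly on a complex neighborhood of that set. Its $x$-derivative therefore converges as well. The phase $m_0(\theta(s)-s)$ and its $x$-derivative are $O(t)$, which tends to zero.

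After an $x$-independent phase is removed, (15) shows that the normalized amplitude and its $x$-derivative converge in $L^2(ds\,d\eta)$. The limiting amplitude is nonzero almost everywhere. By dominated convergence, the Fisher information $4\|\operatorname{Re}(e^{-i\arg a}\partial_xa)\|_2^2$ converges to that of the density $1\pm\sin2\varphi\cos4s$.

With respect to $\varphi$, this limiting information is

$$\overline{\left(\frac{4\cos^22\varphi\,\cos^24s}{1\pm\sin2\varphi\cos4s}\right)}=\frac{4\cos2\varphi}{1+\cos2\varphi}=\frac4{1+\sqrt{1+x^2}} .$$

Multiplying by $(d\varphi/dx)^2=1/[4(1+x^2)^2]$ and $(dx/d\epsilon)^2=3k^2x/(8\Delta)$ gives (3). ∎

In this regime the Demkov information is $O(k^{9/4})$. By (18), a two-level crossing with a third mode exceeds it by more than any power of $k$, provided $O_{12}$ stays away from 1.

## VI. Conclusions

For infinitely many resonant pairs in the quadrupole billiard, we have determined the exact eigenfunctions through the Demkov interaction, outside an exponentially small set of deformations. Their entropies fall by $1-\ln2$, and their Fisher information follows (3).

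Once the scar has formed, its entropy exceeds that of its stable partner by the amount (4). A lower entropy therefore does not identify the scar, even in the billiard and at the resonance for which this was proposed. This does not conflict with the computation in [1] at $k\approx32$. The ordering reported there holds throughout the scan, and thus already in the circle, where there is no scar.

The results have three limits. Theorem 1 is asymptotic, with exponents that are not optimized, and it does not reach the frequencies simulated in [1]. It requires $k\epsilon\le k^{-1/20}$; for fixed $k\epsilon$ we have only Proposition 8, which concerns the pendulum operator. Finally, Proposition 7 and the bounds (17) and (18) assume the two-level form (14).

## References

[1] K.-W. Park, J. Kim, J. Seo, S. Moon, K. Jeong, and K. An, arXiv:2111.15117.

[2] F. J. Arranz, F. Borondo, and R. M. Benito, J. Chem. Phys. **107**, 2395 (1997).

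[3] C.-H. Yi, H.-H. Yu, J.-W. Lee, and C.-M. Kim, Phys. Rev. E **91**, 042903 (2015).

[4] K.-W. Park et al., arXiv:1801.00914 and arXiv:2011.09095.

[5] D. J. Nader, C. A. González-Rodríguez, and S. Lerma-Hernández, arXiv:2109.02605.

[6] K.-W. Park, S. Lee, and K. Jeong, arXiv:2505.08205 and arXiv:2602.03116; K.-W. Park and J. Jeong, arXiv:2512.03505.

[7] O. Brodier, P. Schlagheck, and D. Ullmo, Ann. Phys. **300**, 88 (2002).

[8] D. A. Wisniacki, M. Saraceno, F. J. Arranz, R. M. Benito, and F. Borondo, Phys. Rev. E **84**, 026206 (2011).

[9] V. I. Arnold, Funct. Anal. Appl. **6**, 94 (1972).

[10] A. Hassell, Ann. of Math. **171**, 605 (2010).

[11] Y. Colin de Verdière, arXiv:0902.2095.

[12] S. Gomes and A. Hassell, J. Eur. Math. Soc. **24**, 1769 (2022).

[13] Z. Li and M. Zworski, arXiv:2609.36501.

[14] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications* (Princeton, 2005).

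[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[16] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums* (Cambridge, 1991), Ch. 2.

[17] R. Dubertrand et al., *Circular dielectric cavity and its deformations*, arXiv:0708.3918.

[18] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (AMS, 1980), Ch. I.

[19] C. B. Morrey and L. Nirenberg, Comm. Pure Appl. Math. **10**, 271 (1957).

[20] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
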